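\documentclass[11pt]{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\piJ}{\pi_{\mathrm J}}
\newcommand{\pJ}{p_{\mathrm J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{Bayesian Prediction in Log-Concave Exponential Families:\\
Minimax Risk in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kullback--Leibler risks of estimators and predictive densities are known exactly in a few models, such as the normal and Gamma models. Elsewhere they are known mainly through expansions that need a sample much larger than the dimension. We show that the classical first-order formulas hold in every natural exponential family of log-concave densities on $\R^d$, on the whole parameter space, with no relation between $d$ and the sample size $n$.

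The minimax risk for predicting $m$ further observations is $\{1+o(1)\}\frac d2\log(1+m/n)$ as $n\to\infty$, uniformly in $d$, $m$ and the family. At every parameter value, the Bayesian predictive density based on the Jeffreys prior has risk $\frac d2\log(1+m/n)$ up to $o(1)$ per coordinate.

The unbiased estimator of the natural parameter, which in the Gamma model is the Bayes estimator for the Jeffreys prior, has risk $\{1+o(1)\}d/(2n)$. Its risk is at most $5d/(n-1)$ for every $n\ge2$. The maximum likelihood estimator satisfies no such bound.
\end{abstract}

\noindent
Keywords: Jeffreys prior; Kullback--Leibler loss; log-concavity; minimaxity.

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent observations in $\R^d$ with density
\begin{align}
p(x\mid\theta)=\exp\{\theta\cdot x-\psi(\theta)\}f(x),
\qquad \theta\in\Theta,
\label{model}
\end{align}
where $f$ is a known log-concave function that is positive on some open set, and $\Theta\neq\emptyset$ consists of all $\theta$ for which $\ee^{\theta\cdot x}f(x)$ is integrable. We call \eqref{model} a \emph{log-concave model}, and we assume nothing else about it. After reduction by sufficiency, the class contains Gamma models and Gamma regression with shape at least one, Gaussian graphical models, and normal location models truncated to convex sets; see Section~6.

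A log-concave density decays exponentially, and log-concavity is preserved by linear images and convolution \cite{BGVV}. Hence $\Theta$ is open, and $\mu=\nabla\psi$ is a diffeomorphism from $\Theta$ onto the interior $\mathcal X$ of $\{f>0\}$ \cite{Brown86}. The Kullback--Leibler divergence from $p(\cdot\mid\theta)$ to $p(\cdot\mid\eta)$ is
\[
D(\theta,\eta)=\psi(\eta)-\psi(\theta)-(\eta-\theta)\cdot\mu(\theta).
\]
We observe $X^n=(X_1,\ldots,X_n)$ and predict $Y=(X_{n+1},\ldots,X_{n+m})$ by a density $q(y\mid x^n)$. The risk and the minimax risk are
\[
R(\theta,q)=\E_\theta\log\frac{p(Y\mid\theta)}{q(Y\mid X^n)},
\qquad
R^*(n,m)=\inf_q\sup_{\theta\in\Theta}R(\theta,q).
\]
An estimator $\check\theta$ is assessed by $\E_\theta D(\theta,\check\theta)$, the risk of its plug-in density for $m=1$. The Jeffreys prior is
\[
\piJ(\dd\theta)=\ee^{J(\theta)}\dd\theta,
\qquad J(\theta)=\tfrac12\log\det\nabla^2\psi(\theta),
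\]
and $\pJ(y\mid x^n)$ denotes the Bayesian predictive density based on it.

In location and scale models, invariance gives $R^*(n,m)$ exactly \cite{LB04}. For the normal location model the value is $\frac d2\log(1+m/n)$. For an observation $x$ from the Gamma model $\mathrm{Ga}(\alpha,\beta)$ with known shape, Komaki \cite{K26} proved that $\pJ$ is admissible, and that the Bayes estimator $x/(\alpha-1)$ is admissible and minimax when $\alpha>1$. He also observed that invariant estimation breaks down for $\alpha\le1$, and related the gap between estimation and prediction to a curvature of the model. Li and Komaki \cite{LK26} improved on $\pJ$ for three or more Gamma coordinates. These results rest on the group structure and on explicit densities.

Without such structure, the main tool is asymptotic expansion with $d$ fixed \cite{CB94,K96,Aslan06,TB24}. The theory for growing dimension needs $n$ to grow faster than $d$. For example, Portnoy's approximation of the likelihood ratio needs $n\gg d^{3/2}$ \cite{Portnoy88}, and Katsevich's Bernstein--von Mises theorem for log-concave models needs $n\gg d^2$ \cite{Katsevich}. Those theorems approximate distributions, and one may hope that risks need less. Le Priol et al.\ \cite{LKSL22} found, however, no bound on the Kullback--Leibler risk of the maximum likelihood or maximum a posteriori estimator that covers a broad class of exponential families and the range $n\lesssim d$. They posed this as an open problem.

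Our main result is that, in every log-concave model,
\begin{align}
R^*(n,m)=\frac d2\log\Bigl(1+\frac mn\Bigr)\bigl\{1+O(n^{-1/16})\bigr\}
\qquad(n\ge2,\ m\ge1).
\label{main}
\end{align}
Throughout, the constants in $O(\cdot)$ and those denoted by $C$ are universal: they do not depend on $d$, $f$, $\theta$, $n$ or $m$. Thus all log-concave models of a given dimension are about as hard to predict as the normal model, after a number of observations that does not grow with the dimension. In the Gamma model, log-concavity begins exactly at the boundary $\alpha=1$ of \cite{K26}.

Two estimators appear in the analysis. Let $S_n=X_1+\cdots+X_n$ and $\bar X_n=S_n/n$, and let $f_n$ be the $n$-fold convolution of $f$. Define
\[
\hat\theta_n=\mu^{-1}(\bar X_n),
\qquad
\tilde\theta_n=-\nabla\log f_n(S_n).
\]
The first is the maximum likelihood estimator. The second is the classical unbiased estimator of $\theta$; see \cite{Hudson78}. In the Gamma model $\theta=-1/\beta$, and $\tilde\theta_n$ corresponds to the estimator $S_n/(n\alpha-1)$ of $\beta$ studied in \cite{K26}.

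From Section~3 on, we use two theorems of high-dimensional convexity. A random vector is \emph{isotropic} if it has mean zero and identity covariance. The slicing theorem of Klartag and Lehec \cite{KL25} states that
\begin{align}
\|q\|_\infty\le C^d
\quad\text{for every isotropic log-concave density $q$ on $\R^d$.}
\label{slicing}
\end{align}
Next, let $\kappa=\kappa_d\ge1$ be the smallest constant such that
\begin{align}
\Var\varphi(X)\le\kappa\,\E|\nabla\varphi(X)|^2
\label{poincare}
\end{align}
for all isotropic log-concave $X$ in $\R^d$ and all smooth Lipschitz $\varphi$. Klartag \cite{Klartag23} proved $\kappa\le C\log(2d)$. The Kannan--Lov\'asz--Simonovits conjecture $\kappa\le C$ is proved in the recent preprints \cite[Theorem 1.1]{BKL26} and \cite{BK26}. We express our errors through
\[
\eps_n=\min\bigl\{1,(\kappa/n)^{1/4}\bigr\},
\]
so the numbered theorems do not depend on these preprints. With them, $\eps_n\le Cn^{-1/4}$, which gives \eqref{main} and the statements in the abstract. With \cite{Klartag23} alone, $\eps_n\to0$ as soon as $n/\log(2d)\to\infty$.

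In Section~2, we bound the risk of $\tilde\theta_n$ by $5d/(n-1)$ and show that $\hat\theta_n$ can be far worse. In Section~3, we identify the leading constant of the risk. In Section~4, we evaluate the risk of $\pJ$. In Section~5, we prove \eqref{main}. Section~6 gives examples and returns to the curvature considered in \cite{K26}.

\section{Risk of estimators in log-concave models}

In this section, we show that two observations already suffice for estimation at the rate $d/n$. The method is to compare $n\psi$ with the Legendre transform of $-\log f_n$. No Taylor expansion is involved.

Write $h(q)=-\int q\log q$ for the entropy of a density $q$, or of a random vector with that density. The density of $S_n$ and its entropy are
\[
p_{n,\theta}(s)=\exp\{\theta\cdot s-n\psi(\theta)\}f_n(s),
\qquad H_n(\theta)=h(p_{n,\theta}).
\]
Tilting $f$ exponentially and changing $x$ affinely only reparametrizes the model, and $D$, $\piJ$, $\hat\theta_n$ and $\tilde\theta_n$ transform accordingly. When we work at a fixed parameter value, we may therefore assume that this value is $0$ and that $f$ is an isotropic density. We call the model \emph{standardized} in this case. With a star denoting the Legendre transform, we then have
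\[
J(0)=0,\qquad D(0,\eta)=\psi(\eta),\qquad D(\hat\theta_n,0)=\psi^*(\bar X_n).
\]
The convex function $V=-\log f_n$ satisfies $\tilde\theta_n=\nabla V(S_n)$ almost surely, and
\begin{align}
V^*(\eta)=\sup_s\{\eta\cdot s-V(s)\}=n\psi(\eta)+\log\|p_{n,\eta}\|_\infty
\qquad(\eta\in\Theta).
\label{Vstar}
\end{align}

\begin{theorem}
\label{thm:five}
In every log-concave model and for every $n\ge2$, we have $\tilde\theta_n\in\Theta$ almost surely and
\[
\sup_{\theta\in\Theta}\E_\theta D(\theta,\tilde\theta_n)\le\frac{5d}{n-1}.
\]
\end{theorem}

\begin{proof}
Standardize the model, and let $1\le k<n$ and $\eta\in\Theta$. The divergence from $p_{k,0}$ to $p_{k,\eta}$ is $k\psi(\eta)$. By \eqref{Vstar} and Lemma~\ref{lem:entropy} below with $b=1$,
\[
n\psi(\eta)-V^*(\eta)
\le H_n(\eta)
\le H_k(\eta)+d\log\frac nk
\le H_k(0)+k\psi(\eta)+d+d\log\frac nk .
\]
Since $H_k(0)\le H_n(0)$,
\begin{align}
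(n-k)\psi(\eta)\le V^*(\eta)+H_n(0)+d+d\log\frac nk .
\label{compare}
\end{align}

We check that every $\eta\in\R^d$ with $V^*(\eta)<\infty$ lies in $\Theta$. For $0\le t<1$, the function $\ee^{t\eta\cdot s}f_n(s)$ is bounded by a multiple of $f_n(s)^{1-t}$, so $t\eta\in\Theta$. By convexity, $V^*(t\eta)$ is bounded above uniformly in $t$. By \eqref{compare}, so is $\psi(t\eta)$, and Fatou's lemma gives $\eta\in\Theta$.

Now $V^*(\tilde\theta_n)=\tilde\theta_n\cdot S_n-V(S_n)$ is finite, so $\tilde\theta_n\in\Theta$. Lemma~\ref{lem:unbiased} below gives
\begin{align}
\E V^*(\tilde\theta_n)=d-H_n(0).
\label{EVstar}
\end{align}
Substituting $\eta=\tilde\theta_n$ in \eqref{compare} and taking expectations, we obtain
\[
(n-k)\E\psi(\tilde\theta_n)\le 2d+d\log(n/k).
\]
Take $k=\lceil n/5\rceil$. Then $n/k\le5$ and $n-k\ge4(n-1)/5$, and $\frac54(2+\log5)<5$.
\end{proof}

Part (i) of the next lemma is due to Fradelizi, Madiman and Wang \cite{FMW16}. Part (iii) follows an argument of Cover and Zhang \cite{CZ94}.

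\begin{lemma}
\label{lem:entropy}
Let $p$ and $q$ be log-concave densities on $\R^d$, and let $D(p,q)=\int p\log(p/q)$.
\begin{enumerate}
\item[(i)] $\log\int q^\nu\le-(\nu-1)h(q)+d(\nu-1-\log\nu)$ for $\nu>0$.
\item[(ii)] $|h(p)-h(q)|\le D(p,q)/b+bd$ for $0<b\le1$.
\item[(iii)] $H_k(\theta)\le H_n(\theta)\le H_k(\theta)+d\log(n/k)$ for $1\le k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It is proved in \cite{FMW16} that $\nu\mapsto\log(\nu^d\int q^\nu)$ is concave on $(0,\infty)$. At $\nu=1$ this function has value $0$ and derivative $d-h(q)$, and it lies below its tangent.

(ii) Assume $D(p,q)<\infty$. The divergence from $p$ to $q^\nu/\int q^\nu$ is nonnegative, so $h(p)\le\nu\{D(p,q)+h(p)\}+\log\int q^\nu$. By (i),
\[
(1-\nu)\{h(p)-h(q)\}\le\nu D(p,q)+d(\nu-1-\log\nu).
\]
For $b<1$, take $\nu=1/(1\pm b)$, divide by $|1-\nu|$, and use $\log(1\pm b)\le\pm b$. The case $b=1$ follows by continuity.

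(iii) Adding an independent vector does not decrease entropy, which gives the first inequality. Since $(k/n)S_n=\E[S_k\mid S_n]$ and $-\log p_{k,\theta}$ is convex,
\[
H_n(\theta)-d\log\frac nk
=h\Bigl(\frac knS_n\Bigr)
\le-\E_\theta\log p_{k,\theta}\Bigl(\frac knS_n\Bigr)
\le H_k(\theta).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:unbiased}
For $n\ge2$, we have $\E_\theta\tilde\theta_n=\theta$ and
$\E_\theta[(\tilde\theta_n-\theta)\cdot\{\bar X_n-\mu(\theta)\}]=d/n$.
\end{lemma}

\begin{proof}
Standardize the model. As a convolution of a bounded function and an integrable function, $f_n$ is continuous on $\R^d$. Being also log-concave, it is absolutely continuous and unimodal on every line. Its variation on a segment is therefore at most twice its maximum there. Together with exponential decay, this makes $(1+|s_i|)|\partial_if_n(s)|$ integrable. Integration by parts along coordinate lines gives $\int\partial_if_n=0$ and $\int s_i\partial_if_n=-1$, which are the two assertions.
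\end{proof}

The choice of estimator matters. For each fixed $n$, the risk of $\hat\theta_n$ per coordinate is unbounded over log-concave models.

\begin{theorem}
\label{thm:mle}
Let $n\ge2$ and $d=2l$ with $l\ge(4n)^{2n}$. There are a log-concave model on $\R^d$ and a parameter $\theta$ such that
\[
\E_\theta D(\theta,\hat\theta_n)\ge\frac{l^{1+1/n}}{256\,n^2}.
\]
\end{theorem}

\begin{proof}
The construction converts a Neyman--Scott bias in a normal variance into a large error in exponential rates. Let $a=4nl^{-1/n}<1/2$. For $z,t\in\R^l$, define the log-concave function
\[
f(z,t)=\exp\{-(\tfrac12-a)|z|^2\}\,\mathbf 1\{t_i\ge a|z|^2/l\text{ for all }i\}.
\]
Write $\theta=(u,-\lambda)$ with all $\lambda_i>0$, and let $\bar\lambda$ be the average of the $\lambda_i$. Under $\theta$, the variables $Z$ and $\xi_i=T_i-a|Z|^2/l$ $(1\le i\le l)$ are independent. Here $\xi_i$ is exponential with rate $\lambda_i$, and
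\[
Z\sim\mathrm N(\sigma^2u,\sigma^2I),\qquad \sigma^{-2}=1+2a(\bar\lambda-1).
\]

Let the true parameter have $u=0$ and all rates equal to $1$. From now on, $\lambda$ and $\sigma^2$ denote the maximum likelihood estimates. Matching the means of $Z$ and $T_i$ to the sample means gives
\[
\frac1{\lambda_i}+a\sigma^2=\bar\xi_i+av,
\qquad v=\frac1{nl}\sum_{j=1}^n|Z_j-\bar Z|^2 .
\]
In particular, $\sigma^2<v+a^{-1}\min_i\bar\xi_i$.

The variable $nlv$ is chi-squared with $(n-1)l$ degrees of freedom, and its median is below its mean. Hence $v\le1-1/n$ with probability at least $1/2$. For $x=2l^{-1/n}\le1$, we have $\Pr(\bar\xi_i\le x)\ge(1-\ee^{-x})^n\ge(x/2)^n=1/l$. Hence $\min_i\bar\xi_i\le x$ with probability at least $1-\ee^{-1}$, independently of $v$. With probability at least $1/4$, therefore, $\sigma^2\le1-1/(2n)$, which forces
\[
\bar\lambda-1\ge\frac1{4na}=\frac{l^{1/n}}{16n^2}\ge1 .
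\]
On this event, the loss is at least
\[
\sum_{i=1}^l(\lambda_i-1-\log\lambda_i)
\ge l(\bar\lambda-1-\log\bar\lambda)
\ge\frac l4(\bar\lambda-1)\ge\frac{l^{1+1/n}}{64n^2}.\qedhere
\]
\end{proof}

\section{The leading constant of the risk}

In this section, we replace the constant $5$ of Theorem~\ref{thm:five} by $\frac12+O(\eps_n)$. The same argument shows that the likelihood ratio statistic $2nD(\hat\theta_n,\theta)$ has mean $d\{1+O(\eps_n)\}$. The case $n=1$ is different: Giannopoulos and Tziotziou \cite{GT25} showed that the $L^2$ norm of this statistic is then $O(d\log d)$, and that this order is attained.

\begin{theorem}
\label{thm:half}
In every log-concave model, for all $n\ge2$ and $\theta\in\Theta$,
\[
\E_\theta D(\theta,\tilde\theta_n)=\frac d{2n}\{1+O(\eps_n)\},
\qquad
\E_\theta D(\hat\theta_n,\theta)=\frac d{2n}\{1+O(\eps_n)\}.
\]
\end{theorem}

\begin{proof}
Standardize the model, and put $\gamma_n=\min\{1/2,2\eps_n\}$. Lemmas~\ref{lem:clt}, \ref{lem:J} and \ref{lem:peak} below give, for all $\eta,\zeta\in\Theta$,
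\begin{align}
H_n(0)&=\frac d2\log(2\pi\ee n)+O(\eps_nd),
\label{Hn}\\
|J(\eta)-J(\zeta)|&\le C\eps_nd+\gamma_nnD(\eta,\zeta),
\label{Jcont}\\
\log\|p_{n,\eta}\|_\infty&=-\frac d2\log(2\pi n)-J(\eta)+O(\eps_nd).
\label{peak}
\end{align}
From \eqref{Vstar}, \eqref{Jcont} and \eqref{peak},
\[
(1-\gamma_n)n\psi(\tilde\theta_n)\le V^*(\tilde\theta_n)+\frac d2\log(2\pi n)+C\eps_nd .
\]
Since $n\psi^*(\bar X_n)=V(S_n)+\log p_{n,\hat\theta_n}(S_n)$, we obtain in the same way
\[
(1-\gamma_n)n\psi^*(\bar X_n)\le V(S_n)-\frac d2\log(2\pi n)+C\eps_nd .
\]
By \eqref{EVstar} and \eqref{Hn}, both right-hand sides have expectation $d/2+O(\eps_nd)$. This proves the two upper bounds. Fenchel's inequality and Lemma~\ref{lem:unbiased} give
\[
\E\psi(\tilde\theta_n)+\E\psi^*(\bar X_n)\ge\E[\tilde\theta_n\cdot\bar X_n]=\frac dn,
\]
so each upper bound implies the other lower bound.
\end{proof}

For an isotropic vector $Z$, let $\Delta(Z)=\frac d2\log(2\pi\ee)-h(Z)$ be its divergence from $\mathrm N(0,I)$. Let $\delta_n$ be the supremum of $\Delta(S_n/\sqrt n)/d$ over all isotropic log-concave laws of $X_1$ in $\R^d$. By an affine change of variables,
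\begin{align}
0\le\frac d2\log(2\pi\ee n)+J(\theta)-H_n(\theta)\le\delta_nd
\qquad(\theta\in\Theta).
\label{HJ}
\end{align}
The next lemma therefore implies \eqref{Hn}. It is an entropic central limit theorem, for which we claim no novelty; see \cite{Maitre26} for recent work. The proof combines the Hessian comparison of Ball and Nguyen \cite{BN12} with the Stein kernel arguments of \cite{CFP19,LNP15}.

\begin{lemma}
\label{lem:clt}
For all $n\ge1$, we have $\delta_n\le C\min\{1,(\kappa/n)^{2/3}\}$.
\end{lemma}

\begin{proof}
Since $h(q)\ge-\log\|q\|_\infty$, \eqref{slicing} gives $\delta_n\le C_0$. Let $X_1$ be isotropic and log-concave, $Z=S_k/\sqrt k$, and $Z_t=Z+\sqrt t\,G$, where $G\sim\mathrm N(0,I)$ is independent of the $X_i$. For $t>0$, the density $\ee^{-\Phi_t}$ of $Z_t$ is smooth, and $0\preceq\nabla^2\Phi_t\preceq I/t$. Put
\[
F(t)=\E\nabla^2\Phi_t(Z_t),\qquad
B(t)=F(t)-\frac I{1+t},\qquad
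Q(t)=\E\tr\bigl[\{\nabla^2\Phi_t(Z_t)\}^2\bigr].
\]
The matrix $F(t)$ is the Fisher information of $Z_t$, and $B(t)$ is the covariance matrix of $\nabla\Phi_t(Z_t)-Z_t/(1+t)$. In particular, $Q(t)\ge\tr F(t)^2\ge d/(1+t)^2$. The standard heat flow identities $\partial_th(Z_t)=\frac12\tr F(t)$ and $\partial_t\tr F(t)=-Q(t)$ (see \cite{BN12}), followed by Tonelli's theorem, give
\begin{align}
\Delta(Z)=\frac12\int_0^\infty\tr B(t)\,\dd t
=\frac12\int_0^\infty t\Bigl\{Q(t)-\frac d{(1+t)^2}\Bigr\}\dd t .
\label{debruijn}
\end{align}

We first bound $B(t)$. Fix a unit vector $u$. By \eqref{poincare} and the Riesz representation theorem, there is a vector field $\tau$ with $\E|\tau(X_1)|^2\le\kappa$ such that
\[
\E[(u\cdot X_1)\varphi(X_1)]=\E[\tau(X_1)\cdot\nabla\varphi(X_1)]
\]
for smooth Lipschitz $\varphi$. Linear $\varphi$ give $\E\tau(X_1)=u$. Hence $w=k^{-1}\sum_{i\le k}\tau(X_i)-u$ satisfies $\E|w|^2\le\kappa/k$. Applying the identity to each $X_i$ and integrating by parts in $G$, we get, for smooth compactly supported $\varphi$,
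\[
\E[(u\cdot Z_t)\varphi(Z_t)]
=(1+t)\E[u\cdot\nabla\varphi(Z_t)]+t^{-1/2}\E[(w\cdot G)\varphi(Z_t)].
\]
That is, $u\cdot\{Z_t-(1+t)\nabla\Phi_t(Z_t)\}=t^{-1/2}\E[w\cdot G\mid Z_t]$. Taking second moments yields
\begin{align}
0\preceq B(t)\preceq\frac{\kappa}{kt(1+t)^2}I .
\label{Bbound}
\end{align}

Next, let $Z_t'$ be an independent copy of $Z_t$, and let $\ee^{-\Phi_t^+}$ be the density of $Z_t^+=(Z_t+Z_t')/\sqrt2$. Differentiating the convolution twice shows that $\nabla^2\Phi_t^+(Z_t^+)$ equals
\[
\tfrac12\E[\nabla^2\Phi_t(Z_t)+\nabla^2\Phi_t(Z_t')\mid Z_t^+]
\]
minus a conditional covariance matrix. It is also positive semidefinite, by log-concavity. Since $0\preceq A\preceq A'$ implies $\tr A^2\le\tr A'^2$, Jensen's inequality bounds the analogue of $Q(t)$ for $Z_t^+$ by $\frac12Q(t)+\frac12\tr F(t)^2$. From \eqref{debruijn} and \eqref{Bbound},
\begin{align*}
\Delta\Bigl(\frac{S_{2k}}{\sqrt{2k}}\Bigr)
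&\le\frac12\Delta(Z)+\frac14\int_0^\infty t\Bigl\{\frac{2\tr B(t)}{1+t}+\tr B(t)^2\Bigr\}\dd t
\le\frac12\Delta(Z)+\frac\kappa{4k}\{d+2\Delta(Z)\}.
\end{align*}
Moreover, $h(S_{2k+1})\ge h(S_{2k})$ gives $\delta_{2k+1}\le\delta_{2k}+1/(4k)$. Thus
\[
\delta_n\le\tfrac12\delta_{\lfloor n/2\rfloor}+C_1\kappa/n\qquad(n\ge2).
\]
Let $C_2=\max\{4C_0,8C_1\}$. The bound $\delta_n\le C_2(\kappa/n)^{2/3}$ is immediate for $n\le8\kappa$. For larger $n$ it follows by induction, because $\lfloor n/2\rfloor\ge4n/9$ and $\frac12(9/4)^{2/3}<7/8$.
\end{proof}

\begin{lemma}
\label{lem:J}
Inequality \eqref{Jcont} holds for all $n\ge2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:entropy}(ii) to $p_{k,\eta}$ and $p_{k,\zeta}$. With \eqref{HJ}, this gives
\[
|J(\eta)-J(\zeta)|\le(\delta_k+b)d+\frac kbD(\eta,\zeta).
\]
If $\eps_n\ge1/4$, take $k=b=1$. Otherwise $n=\kappa/\eps_n^4$, and we take $b=\eps_n$ and $k=\lceil\eps_n^2n\rceil$. Then $k/b\le2\eps_nn$, and $\delta_k\le C\eps_n^{4/3}$ by Lemma~\ref{lem:clt}.
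\end{proof}

\begin{lemma}
\label{lem:peak}
Relation \eqref{peak} holds for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $X_1$ be isotropic and log-concave, let $q_n$ be the density of $S_n/\sqrt n$, and write $\eps=\eps_n$. By an affine change of variables, it suffices to show that
\begin{align}
\log\|q_n\|_\infty=-\frac d2\log(2\pi)+O(\eps d).
\label{peak0}
\end{align}
For $\eps\ge1/4$, this follows from \eqref{slicing} and $\log\|q_n\|_\infty\ge-h(q_n)\ge-\frac d2\log(2\pi\ee)$.

Let $\eps<1/4$, so that $n=\kappa/\eps^4$. Put $r=\lceil1/\eps\rceil$, and let $k$ be $\lfloor n/r\rfloor$ or $\lfloor n/r\rfloor+1$. Then $k\ge\kappa/(4\eps^3)$, so $\delta_k\le C\eps^2$ and $\log(kr/n)=O(\eps)$. The maximum of the density of $S_n$ is nonincreasing in $n$. It is therefore enough to prove \eqref{peak0} with $q_{kr}$ in place of $q_n$.

For the upper bound, we use Young's inequality with the sharp constant \cite{Beckner75}, as in \cite{BC15}. With $\nu=r/(r-1)$, it states that the $r$-fold convolution of $g\ge0$ is at most $(\nu^{r-1}/r)^{d/2}(\int g^\nu)^{r-1}$. Apply this to $g=q_k$ and rescale by $\sqrt r$. By Lemma~\ref{lem:entropy}(i) and $\log\nu\ge1/r$,
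\[
\log\|q_{kr}\|_\infty
\le-h(q_k)+d-\frac d2(r-1)\log\nu
\le-\frac d2\log(2\pi)+\delta_kd+\frac d{2r}.
\]

For the lower bound, we make $r$ blocks negatively correlated, so that their sum is concentrated. By Talagrand's inequality \cite{Talagrand96}, the quadratic transport cost from $\mathrm N(0,I)$ to $q_k$ is at most $2\delta_kd$. So there is a map $T$ such that $T(G)$ has density $q_k$ and $\E|T(G)-G|^2\le2\delta_kd$. Let $G_1,\ldots,G_r$ be jointly normal with marginals $\mathrm N(0,I)$ and cross-covariances $\rho I$, where $\rho=-(1-\eps)/(r-1)$. Define
\[
U=\frac1{\sqrt r}\sum_{i=1}^rT(G_i).
\]
If the $G_i$ were independent, $U$ would have density $q_{kr}$. By the data processing inequality, $U$ has a density $p_U$ with
\begin{align}
D(p_U,q_{kr})\le-\frac d2\log\{\eps(1-\rho)^{r-1}\}
\le-\frac d2(\log\eps+1-2\eps).
\label{dpi}
\end{align}

Let $a_j$ be the squared $L^2$ norm of the component of degree $j$ in the Hermite expansion of $T$. Then $a_0=0$ and $\sum_ja_j=d$. The component of degree one is the best linear approximation of $T$, so $d-a_1\le2\delta_kd$. By Mehler's formula,
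\[
\E|U|^2=d+(r-1)\sum_{j\ge1}\rho^ja_j
\le d-(1-\eps)a_1+(d-a_1)\le(\eps+4\delta_k)d .
\]
Hence $h(U)\le\frac d2\log\{2\pi\ee(\eps+4\delta_k)\}$. Together with \eqref{dpi}, this gives
\[
\log\|q_{kr}\|_\infty\ge-h(U)-D(p_U,q_{kr})
\ge-\frac d2\Bigl\{\log(2\pi)+\frac{4\delta_k}\eps+2\eps\Bigr\}.
\]
Since $\delta_k\le C\eps^2$, the proof is complete.
\end{proof}

\section{Bayesian prediction based on the Jeffreys prior}

In this section, we show that the risk of $\pJ$ is nearly constant on $\Theta$, although no group need act on the model. Let $\pJ(x^n)=\int p(x^n\mid\theta)\piJ(\dd\theta)$. Formula \eqref{CB} below is the expansion of Clarke and Barron \cite{CB94}, with an error per coordinate that is uniform over the parameter space, the dimension and the model.

\begin{theorem}
\label{thm:jeffreys}
In every log-concave model, the Jeffreys posterior is almost surely proper for all $n\ge1$. For all $n\ge2$, $m\ge1$ and $\theta\in\Theta$,
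\begin{align}
\E_\theta\log\frac{p(X^n\mid\theta)}{\pJ(X^n)}
&=\frac d2\log\frac n{2\pi\ee}+O(\eps_n^{1/2}d),
\label{CB}\\
R(\theta,\pJ)&=\frac d2\log\Bigl(1+\frac mn\Bigr)+O(\eps_n^{1/2}d).
\label{RJ}
\end{align}
\end{theorem}

\begin{proof}
Define
\[
W_n(\zeta)=\int_\Theta\ee^{-nD(\zeta,\eta)}\piJ(\dd\eta).
\]
Since $p(X^n\mid\eta)=p(X^n\mid\hat\theta_n)\exp\{-nD(\hat\theta_n,\eta)\}$, we have $\pJ(X^n)=p(X^n\mid\hat\theta_n)W_n(\hat\theta_n)$. This is finite by Lemma~\ref{lem:laplace} below. Moreover,
\[
\log\frac{p(X^n\mid\theta)}{\pJ(X^n)}=-nD(\hat\theta_n,\theta)-\log W_n(\hat\theta_n).
\]
Theorem~\ref{thm:half} and Lemma~\ref{lem:laplace} now give \eqref{CB}. Finally, $\pJ(Y\mid X^n)=\pJ(X^{n+m})/\pJ(X^n)$ and $\eps_{n+m}\le\eps_n$, so \eqref{RJ} is the difference of \eqref{CB} at $n+m$ and at $n$.
\end{proof}

It remains to evaluate $W_n$. The usual Laplace method is not available when $d$ exceeds $n$, and we use convex duality instead. The use of $\det\nabla^2\psi$ to connect exponential tilts with volume products goes back to Klartag \cite{Klartag06}.

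\begin{lemma}
\label{lem:laplace}
For every $\zeta\in\Theta$, we have $W_1(\zeta)<\infty$ and
\[
\log W_n(\zeta)=\frac d2\log\frac{2\pi}n+O(\eps_n^{1/2}d)\qquad(n\ge2).
\]
\end{lemma}

\begin{proof}
Standardize the model at $\zeta$. The functional Santal\'o inequality \cite{AKM04,Lehec09} states that $\int\ee^{-V^*}\le(2\pi)^d$ whenever $\ee^{-V}$ is a probability density with mean zero. By \eqref{Vstar} and \eqref{peak}, for all $n\ge1$,
\[
W_n(0)=\int_\Theta\ee^{-n\psi(\eta)+J(\eta)}\dd\eta
\le(2\pi n)^{-d/2}\ee^{C\eps_nd}\int\ee^{-V^*(\eta)}\dd\eta
\le\Bigl(\frac{2\pi}n\Bigr)^{d/2}\ee^{C\eps_nd}.
\]

For the lower bound, we need a random parameter with large entropy at which $\psi$ is small. Theorem~\ref{thm:mle} rules out $\hat\theta_n$, but a slight contraction of it works. Let $n\ge2$, $t=1-\eps_n^{1/2}/2$ and $\eta_t=\mu^{-1}(t\bar X_n)$. Fenchel's equality and inequality give
\[
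\psi(\eta_t)+\psi^*(t\bar X_n)=t\eta_t\cdot\bar X_n\le t\psi(\eta_t)+t\psi^*(\bar X_n),
\qquad
\psi^*(t\bar X_n)\ge t\tilde\theta_n\cdot\bar X_n-\psi(\tilde\theta_n).
\]
Therefore
\[
(1-t)\psi(\eta_t)\le t\psi^*(\bar X_n)+\psi(\tilde\theta_n)-t\tilde\theta_n\cdot\bar X_n .
\]
By Theorem~\ref{thm:half} and Lemma~\ref{lem:unbiased}, the right-hand side has expectation at most $\{(1-t)d/2+C\eps_nd\}/n$. Hence $n\E\psi(\eta_t)\le d/2+C\eps_n^{1/2}d$, and \eqref{Jcont} then gives $\E|J(\eta_t)|\le C\eps_nd$.

The substitution $x=\mu(\eta)$ has Jacobian $\ee^{2J(\eta)}$. By Jensen's inequality for the law of $t\bar X_n$,
\[
\log W_n(0)=\log\int_{\mathcal X}\ee^{-(n\psi+J)(\mu^{-1}(x))}\dd x
\ge h(t\bar X_n)-n\E\psi(\eta_t)-\E J(\eta_t).
\]
By \eqref{Hn}, $h(t\bar X_n)=H_n(0)+d\log(t/n)\ge\frac d2\log(2\pi\ee/n)-C\eps_n^{1/2}d$. The lower bound follows.
\end{proof}

\section{Minimax risk of prediction}

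In this section, we determine $R^*(n,m)$ for all horizons $m$. The upper bound is attained by the sequential plug-in density
\[
\tilde q(y\mid x^n)=\prod_{j=n}^{n+m-1}p(x_{j+1}\mid\tilde\theta_j).
\]

\begin{theorem}
\label{thm:minimax}
In every log-concave model, for all $n\ge2$ and $m\ge1$,
\[
(1-C\eps_n^{1/4})\frac d2\log\Bigl(1+\frac mn\Bigr)
\le R^*(n,m)\le\sup_{\theta\in\Theta}R(\theta,\tilde q)
\le(1+C\eps_n)\frac d2\log\Bigl(1+\frac mn\Bigr).
\]
\end{theorem}

\begin{proof}
Write $\eps=\eps_n$, and note that $1/n\le\eps$. The risk of $\tilde q$ is $\sum_{j=n}^{n+m-1}\E_\theta D(\theta,\tilde\theta_j)$. The upper bound follows from Theorem~\ref{thm:half} and the inequality $1/j\le(1+1/n)\log(1+1/j)$ for $j\ge n$.

For the lower bound, fix $\theta_0\in\Theta$ and draw $\theta$ from the proper prior $\ee^{-D(\theta_0,\theta)}\piJ(\dd\theta)/W_1(\theta_0)$. After $j$ observations, the posterior density with respect to $\piJ$ is
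\[
g_j(\theta)=\frac{\exp\{-(j+1)D(\zeta_j,\theta)\}}{W_{j+1}(\zeta_j)},
\qquad
\mu(\zeta_j)=\frac{\mu(\theta_0)+S_j}{j+1}.
\]
By Lemma~\ref{lem:laplace}, $\log g_j$ is bounded above for each $j\ge1$. The Jeffreys posterior $p(X^j\mid\theta)/\pJ(X^j)$ is another probability density with respect to $\piJ$, and the divergence from $g_j$ to it is nonnegative. By \eqref{CB}, under the joint law of $\theta$ and the data,
\begin{align}
\E\log g_j(\theta)\ge\frac d2\log\frac j{2\pi\ee}-C\eps^{1/2}d\qquad(j\ge n).
\label{postlow}
\end{align}

We need a matching upper bound at $j=n$. Expanding $D(\zeta_n,\tilde\theta_n)\ge0$ gives
\[
D(\zeta_n,\theta)\ge(\tilde\theta_n-\theta)\cdot\{\mu(\zeta_n)-\mu(\theta)\}-D(\theta,\tilde\theta_n).
\]
Given $\theta$, the term containing $\mu(\theta_0)-\mu(\theta)$ has mean zero because $\tilde\theta_n$ is unbiased. Lemma~\ref{lem:unbiased} and Theorem~\ref{thm:half} therefore give
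\[
(n+1)\E_\theta D(\zeta_n,\theta)\ge d-(n+1)\E_\theta D(\theta,\tilde\theta_n)\ge\frac d2-C\eps d .
\]
With Lemma~\ref{lem:laplace}, we obtain
\begin{align}
\E\log g_n(\theta)\le\frac d2\log\frac n{2\pi\ee}+C\eps^{1/2}d .
\label{postup}
\end{align}

The Bayesian predictive density minimizes the average risk \cite{Aitchison75}. By Bayes' formula, the minimum is $b(m)=\E\log g_{n+m}(\theta)-\E\log g_n(\theta)$. From \eqref{postlow} and \eqref{postup},
\begin{align}
R^*(n,m)\ge b(m)\ge\frac d2\log\Bigl(1+\frac mn\Bigr)-C\eps^{1/2}d .
\label{additive}
\end{align}
Let $M=\lceil\eps^{1/4}n\rceil\le2\eps^{1/4}n$. If $m\ge M$, then $\log(1+m/n)\ge\eps^{1/4}/2$, and \eqref{additive} proves the claim.

Suppose that $m<M$. The quantity $b(m)$ is the sum of the one-step Bayes risks at the sample sizes $n,\ldots,n+m-1$. These are nonincreasing, since a predictor may ignore an observation. Hence
\[
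b(m)\ge\frac mMb(M)
\ge\frac{dm}{2n}\Bigl(1-\frac M{2n}-\frac{2C\eps^{1/2}n}M\Bigr)
\ge\frac{dm}{2n}(1-C'\eps^{1/4}).
\]
Since $m/n\ge\log(1+m/n)$ and $b(m)\ge0$, the claim follows in this case too.
\end{proof}

Taking $m=1$, we see that the plug-in density of $\tilde\theta_n$ is minimax up to a factor $1+o(1)$ as $\eps_n\to0$. This holds among all predictive densities, and so also among estimators. By Theorem~\ref{thm:jeffreys}, the same is true of $\pJ$ whenever $m/n\gg\eps_n^{1/2}$, in particular for $m\ge n$.

\section{Examples and mean mixture curvature}

In this section, we apply the results to specific models. The first example also shows the limits of the theorems.

\begin{example} Gamma model

The model $\mathrm{Ga}(\alpha,\beta)$ is log-concave if and only if $\alpha\ge1$. Let $\Psi=\Gamma'/\Gamma$. For $\alpha=1$ and $n\ge2$, the risk of $\tilde\theta_n$ is
\[
\Psi(n)-\log(n-1)=\frac1{2n}+\frac5{12n^2}+O(n^{-3}).
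\]
So the relative error in Theorem~\ref{thm:half} cannot be of smaller order than $1/n$. For $\alpha=n=1$, we have $\tilde\theta_1=0\notin\Theta$, so Theorem~\ref{thm:five} needs $n\ge2$.

With $a=n\alpha$ and $c=(n+m)\alpha$, the minimax prediction risk is \cite{LB04,LK26}
\[
\log\frac{\Gamma(a)}{\Gamma(c)}+c\Psi(c)-a\Psi(a)-(c-a).
\]
As $\alpha\downarrow0$, this tends to $\log(1+m/n)$, twice the leading term in \eqref{main}. Thus \eqref{main} is false for general exponential families.
\qed
\end{example}

\begin{example} Gamma regression

Let $y_i\sim\mathrm{Ga}(\alpha,1/(a_i\cdot\theta))$ be independent, where $\alpha\ge1$, the design vectors $a_i$ span $\R^d$, and all $a_i\cdot\theta>0$. The sufficient statistic $-\sum_iy_ia_i$ is a linear image of a log-concave vector. All the risk bounds apply to $n$ replications of the experiment, whatever the design and however close $\theta$ is to the boundary.
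\qed
\end{example}

\begin{example} Gaussian graphical models

Consider $\mathrm N_k(0,\Omega^{-1})$, where $\Omega$ ranges over the positive definite matrices in a $d$-dimensional linear space $L$ of symmetric matrices. The scatter matrix $A$ of $k+1$ observations has density proportional to $\exp\{-\tr(\Omega A)/2\}$ on the positive definite cone. Its projection onto $L$ is sufficient and follows a log-concave model. With $N=n(k+1)$ observations and $n\ge2$, Theorem~\ref{thm:five} gives an estimator whose risk for one future observation is at most $5d/(N-k-1)$. This covers every graph, decomposable or not.
\qed
\end{example}

\begin{example} Truncated normal model

Let $f(x)=\ee^{-|x|^2/2}\mathbf 1_K(x)$, where $K$ is a convex set with nonempty interior. The model is $\mathrm N(\theta,I)$ conditioned on $K$. The risk bounds hold for all $\theta\in\R^d$, with no lower bound on the probability of $K$.
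\qed
\end{example}

The mean mixture curvature measures the asymptotic gain of Bayesian over plug-in prediction \cite{K96}. In a standardized natural exponential family, it is the mean square of the residual from regressing $|X_1|^2$ on $1$ and $X_1$. For a log-concave model, \eqref{poincare} bounds it by $\Var|X_1|^2\le4\kappa d$. For the Gamma model it equals $2+2/\alpha$ \cite{K26}, which is bounded in the log-concave range and diverges as $\alpha\downarrow0$. Komaki suggested that this divergence may reflect the difference between estimation and prediction. Theorem~\ref{thm:minimax} supports that view at finite sample sizes: throughout the log-concave class, plug-in prediction loses almost nothing in maximum risk.

\section{Conclusion}

We determined the minimax Kullback--Leibler risk of prediction in log-concave exponential families to first order, uniformly in the dimension, the horizon and the family. The estimator $x/(\alpha-1)$ of the Gamma model extends to the whole class as the unbiased estimator of the natural parameter, and it attains this risk. The maximum likelihood estimator does not. The Bayesian predictive density based on the Jeffreys prior has nearly constant risk on the whole parameter space.

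Several questions remain open. The exponents in our error terms are not optimized, and we do not know whether the relative error in \eqref{main} is $O(1/n)$. Theorem~\ref{thm:jeffreys} does not determine the leading term of the risk of $\pJ$ for very short horizons such as $m=1$. Discrete families, including the Poisson model, lie outside the present method.

\end{document}
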